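\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\qc}{\mathrm{qc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $n$-queens completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glock, Munh\'a Correia and Sudakov proved that, on a large $n\times n$ chessboard, any $n/60$ non-attacking queens can be extended to $n$ non-attacking queens, whereas some sets of at most $n/4$ cannot. We give a short proof of both statements, with $n/25$ in place of $n/60$. The only results it quotes are the max-flow min-cut theorem and the inequalities of Markov, Chebyshev and Chernoff. In particular, it needs no nibble theorem and no rainbow matchings.
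\end{abstract}

\section{Introduction}

An \emph{$n$-queens configuration} consists of $n$ queens on the $n\times n$ chessboard, none of which attacks another. Such configurations have been studied since 1848 (see the survey~\cite{BS}), and much has recently been learned about their number~\cite{BK,LS,Simkin}. The \emph{completion problem}, which goes back to Nauck in 1850, asks whether there is a configuration containing some queens that are given in advance. In general this is NP-complete~\cite{GJN}.

We identify the board with $[n]\times[n]$, so that $(i,j)$ is the square in row $i$ and column~$j$. A \emph{diagonal} is the set of all squares with a given value of $i+j$, or of all squares with a given value of $j-i$. Rows, columns and diagonals are called \emph{lines}. Each square lies on four lines, and two distinct lines share at most one square. A \emph{partial configuration} is a set of squares, called queens, with at most one on each line. It can be \emph{completed} if it is contained in an $n$-queens configuration. The following parameter was introduced by Glock, Munh\'a Correia and Sudakov~\cite{GMS}.

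\begin{defin}
The \emph{completion threshold} $\qc(n)$ is the largest $k$ such that all partial configurations with at most $k$ queens can be completed.
\end{defin}

Their main theorem states that $n/60\le\qc(n)\le n/4$ for large~$n$. For the lower bound, they regularize a weighting of the board, sparsify at random, and apply a rainbow matching lemma. That lemma in turn rests on the Pippenger--Spencer theorem~\cite{PS}, a discrepancy estimate for random sets of colours, and an expansion argument that produces augmenting paths. Their upper bound comes from a dual linear program and in fact gives $0.241n$. The constants have since been improved to $n/52$ by Eitelmann~\cite{Eitelmann} and to $0.216n$ by Nielsen~\cite{Nielsen}.

We give a simpler proof of the theorem of~\cite{GMS}, which also yields a better lower bound.

\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, then $n/25\le \qc(n)\le n/4$.
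\end{theorem}

The lower bound is proved in Section~\ref{sec:lower} in three steps. We set aside a few queens and diagonals for repairs, find a fractional completion of what remains as a maximum flow, and round it. A single swap then repairs each empty row. The swap is that of Luria and Simkin~\cite{LS}. The rounding lemma is proved in Section~\ref{sec:rounding} by one pass over the board, using a process which Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} designed for online matching in graphs. In Section~\ref{sec:upper} we obtain the upper bound by estimating one sum of squares in two ways. Section~\ref{sec:remarks} contains some final comments. Throughout, $n$ is assumed to be sufficiently large.

\section{Queens completion problem and fractional completions}\label{sec:lower}

A \emph{weighting} $x$ assigns a number $x_e\ge0$ to each square~$e$. For a set $S$ of squares we write $x(S)=\sum_{e\in S}x_e$, and $|x|$ denotes the weight of the whole board. The next lemma turns a weighting with small values into a partial configuration of nearly the same size.

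\begin{lemma}[rounding lemma]\label{lem:round}
Fix $0<\eps<1$. Let $x$ be a weighting with $x_e\le 2/n$ for every square $e$ and $x(L)\le1-\eps$ for every line~$L$. Then the support of $x$ contains a partial configuration of size at least $|x|-O_\eps(1)$.
\end{lemma}

We postpone the proof to Section~\ref{sec:rounding}, and first find a weighting to which the lemma can be applied. Given a partial configuration $Q$ and a set $\cB$ of diagonals, call a square \emph{available} if none of its four lines meets $Q$ or belongs to~$\cB$. As in~\cite[Proposition~2.3]{GMS}, we start from a block pattern which favours rows and columns over diagonals (see Figure~\ref{fig}). We use the pattern as a set of capacities, so that the diagonals need no further attention.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (1,0) rectangle (3,1) (1,3) rectangle (3,4) (0,1) rectangle (1,3) (3,1) rectangle (4,3);
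\draw (0,0) rectangle (4,4);
\draw (1,0)--(1,4) (3,0)--(3,4) (0,1)--(4,1) (0,3)--(4,3);
\foreach \a/\b in {0.5/0.5,3.5/0.5,0.5/3.5,3.5/3.5,2/2} \node at (\a,\b) {$2$};
\foreach \a/\b in {2/0.5,2/3.5,0.5/2,3.5/2} \node at (\a,\b) {$3$};
\begin{scope}[shift={(8,0)}]
\draw (0,0) rectangle (4,4);
\draw[gray] (0,1)--(4,1) (0,3)--(4,3) (2,0)--(2,4) (3.3,0)--(3.3,4);
\node[left] at (0,1) {$i$}; \node[left] at (0,3) {$r$};
\node[above] at (2,4) {$2i$}; \node[above] at (3.3,4) {$c$};
\draw[->,thick] (2,1.25)--(2,2.75);
\draw[->,thick] (2.25,1)--(3.05,1);
\draw[fill=white] (2,1) circle (0.14);
\fill (2,3) circle (0.14);
\fill (3.3,1) circle (0.14);
\end{scope}
\end{tikzpicture}
\caption{Left: the pattern $w$ of Proposition~\ref{prop:flow}. Right: the swap of Proposition~\ref{prop:absorb}, which replaces the white queen by the two black ones.}\label{fig}
\end{figure}

\begin{prop}\label{prop:flow}
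If $3|Q|+|\cB|\le n/8$, then there is a weighting $x$ supported on the available squares such that $|x|=n-|Q|$, $x_e\le 2/n$ for every square $e$, and $x(L)\le1$ for every line~$L$.
\end{prop}

\begin{proof}
Let $s=\lfloor n/4\rfloor$. Put $w_{(i,j)}=3$ if exactly one of $i,j$ lies in $\{s+1,\dots,n-s\}$, and $w_{(i,j)}=2$ otherwise. For $d\ge0$, the diagonal $j-i=d$ has $n-d$ squares. At most $2d$ of them have weight $3$, since this requires $i\le s<i+d$ or $i\le n-s<i+d$. By the symmetries of $w$, it follows that $w(D)\le 2n$ for every diagonal~$D$.

Give each available square $e$ the capacity $w_e/(2n)$, and all other squares capacity~$0$. Call a row or column \emph{free} if it misses $Q$; there are $m=n-|Q|$ of each. It suffices to find a weighting within the capacities in which every free row and column has weight~$1$. This is a flow of value $m$ from the free rows to the free columns, each of which can carry one unit. By the max-flow min-cut theorem, it exists provided that
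\begin{equation}\label{eq:cut}
\operatorname{cap}(I\times J)\ge |I|+|J|-m
\end{equation}
for every set $I$ of free rows and every set $J$ of free columns.

By symmetry, assume that $|I|\le|J|$, and write $|J|=m-un$. A free row has at most $3|Q|+|\cB|\le n/8$ unavailable squares, so it has at least $(7/8-u)n$ available squares in the columns of~$J$. At most $n/2+2$ of these have $w_e=2$. Their total capacity is therefore at least
\[
\frac{3(7/8-u)n-n/2-2}{2n}=\frac{17}{16}-\frac1n-\frac{3u}{2}\ge 1-\frac{27u-1}{18}.
\]
Hence~\eqref{eq:cut} follows if $|I|(27u-1)/18\le un$. This is clear when $27u\le1$. Otherwise we use $|I|\le(1-u)n$ and
\[
18u-(1-u)(27u-1)=27u^2-10u+1>0,
\]
where the last inequality holds because $10^2<4\cdot27$.
\end{proof}

Rounding will leave a few rows and columns empty. If row $r$ and column $c$ are empty, then replacing a queen $(i,j)$ by $(r,j)$ and $(i,c)$ fills both, as long as the four new diagonals are distinct and empty~\cite{LS}. We prepare many such swaps in advance. The queens to be replaced are taken among the squares $(i,2i)$, no two of which share a line.

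\begin{prop}\label{prop:absorb}
There is an absolute constant $0<\gamma<1$ with the following property. For every partial configuration $Q$ with $|Q|\le n/25+1$, there are a partial configuration $Q^+\supseteq Q$ and a set $\cB$ of diagonals missing $Q^+$ such that
\begin{enumerate}
\item[\rm(i)] $3|Q^+|+|\cB|\le n/8$;
\item[\rm(ii)] if $Q^+$ extends to a partial configuration with at least $(1-\gamma)n$ queens, none of them on a diagonal in $\cB$, then $Q$ can be completed.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta=10^{-4}$ and $\gamma=\delta^6/1000$. Independently for each diagonal missing $Q$, colour it red with probability $\delta$, blue with probability $\delta$, and leave it uncoloured otherwise. Let $\cB$ be the set of blue diagonals. Form $Q^+$ by adding to $Q$ every square $(i,2i)$ whose row and column miss $Q$ and whose two diagonals are red. This is a partial configuration, and it misses the blue diagonals. There are fewer than $4n$ diagonals, so by Markov's inequality, with probability at least $1/5$ at most $n/1000$ are coloured. In this case $3|Q^+|+|\cB|\le 3|Q|+3n/1000\le n/8$, which is~(i).

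Fix a row $r$ and a column~$c$. For $1\le i\le n/2$, let $T_i$ be the set of diagonals through $(i,2i)$, $(r,2i)$ and $(i,c)$. They are given by the sums $3i,\ 2i+r,\ i+c$ and the differences $i,\ 2i-r,\ c-i$. Within each triple, the coefficients of $i$ are distinct and non-zero. Hence $|T_i|=6$ for all but at most six values of $i$, and any diagonal lies in at most three of the sets~$T_i$.

Discard $i$ if $|T_i|<6$, or if $Q$ meets row $i$, column $2i$ or a member of~$T_i$. Each queen of $Q$ rules out at most $2+2\cdot3=8$ indices, so at least $n/2-7-8|Q|\ge 0.18n-15$ remain. As each $T_i$ intersects at most $12$ others, we can greedily select at least $n/100$ remaining indices whose sets $T_i$ are pairwise disjoint. This selection does not depend on the colouring.

Call a selected index $i$ \emph{good for $(r,c)$} if the two diagonals through $(i,2i)$ are red and the other four members of $T_i$ are blue. In particular, $(i,2i)\in Q^+\setminus Q$ for such~$i$. The selected indices are good independently, each with probability $\delta^6$, so the number of good ones is binomial with mean at least $10\gamma n$. By Chernoff's bound, it is at least $5\gamma n$ with probability $1-e^{-\Omega(n)}$. A union bound now gives a colouring for which~(i) holds and each of the $n^2$ pairs $(r,c)$ has at least $5\gamma n$ good indices.

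Consider an extension as in~(ii). Match its empty rows with its empty columns, and treat these at most $\gamma n$ pairs $(r,c)$ in turn. Choose an index $i$, good for $(r,c)$, such that the queen $(i,2i)$ is still on the board and the four blue diagonals in $T_i$ are still empty. This is possible because there have been fewer than $\gamma n$ earlier swaps, and each of them removed one queen and occupied four blue diagonals, thereby spoiling at most five good indices. Replace $(i,2i)$ by $(r,2i)$ and $(i,c)$. The result is a partial configuration which contains $Q$ and fills row $r$ and column $c$ in addition to those filled before. After the last pair we have a completion of~$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Let $Q$ be a partial configuration with $|Q|\le\lceil n/25\rceil$, and take $Q^+$ and $\cB$ from Proposition~\ref{prop:absorb}. By~(i), we may apply Proposition~\ref{prop:flow} to $Q^+$ and $\cB$ to get a weighting~$x$. Lemma~\ref{lem:round}, applied to $(1-\gamma/2)x$, gives a partial configuration of at least $(1-\gamma/2)(n-|Q^+|)-O(1)$ available squares. Its union with $Q^+$ is a partial configuration with at least $(1-\gamma)n$ queens, none on a diagonal in~$\cB$. By~(ii), $Q$ can be completed.
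\end{proof}

\section{Proof of the rounding lemma}\label{sec:rounding}

With an error term of $o(n)$, Lemma~\ref{lem:round} is a special case of Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem~\cite{Kahn}. We prove it directly. The idea is to visit each square once and to place a queen there with a probability that compensates for the risks its lines have survived so far. This process, including the cut-off and the estimate~\eqref{eq:telescope} below, comes from~\cite{BSVW}, where it is analysed for graphs by means of Freedman's inequality. We run it with four lines in place of the two ends of an edge, and a second moment is enough for our purpose.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $K=2/\eps$. Implicit constants may depend on~$\eps$. Each line $L$ carries a \emph{multiplier} $X_L$, initially~$1$, and is \emph{frozen} if $X_L>K$. Visit the squares in any fixed order. On reaching $e$, put
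\[
Z_e=\prod_{L\ni e}X_L,\qquad
p_e=\begin{cases}0&\text{if a line through $e$ is frozen,}\\ x_eZ_e&\text{otherwise.}\end{cases}
\]
With probability $p_e$, place a queen on $e$ and set the multipliers of its four lines to~$0$. Otherwise, divide each of these multipliers by $1-p_e$.

Since $p_e\le 2K^4/n\le1/2$, the process is well defined. The multiplier of a frozen line never changes again, so no multiplier exceeds $2K$. A line containing a queen has multiplier $0$ and receives no further queen. Thus the queens form a partial configuration in the support of $x$, and its expected size is $\sum_e\E[p_e]$.

Let $\cS$ be a set of lines, and suppose that the next square $e$ lies on exactly $s\ge1$ of them. The visit to $e$ multiplies $\prod_{L\in\cS}X_L$ by $0$ with probability $p_e$, and by $(1-p_e)^{-s}$ otherwise. This gives the following rule.
\begin{itemize}
\item[($*$)] In conditional expectation, a visit leaves $\prod_{L\in\cS}X_L$ unchanged if the square lies on at most one line of $\cS$, and multiplies it by $1+O(1/n)$ if the square lies on two.
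\end{itemize}
For $e\in L$, let $Z_{e,L}$ be the product of the multipliers of the other three lines through $e$, taken on reaching~$e$. The lines through $e$ meet nowhere else, so ($*$) gives $\E[Z_e]=\E[Z_{e,L}]=1$.

We claim that any given line $L$ becomes frozen with probability $O(1/n)$. As long as $L$ has no queen, a visit to $e\in L$ decreases $1/X_L$ by $p_e/X_L\le x_eZ_{e,L}$. So if $L$ becomes frozen, then
\begin{equation}\label{eq:telescope}
S:=\sum_{e\in L}x_eZ_{e,L}\ge 1-\frac1{X_L}>1-\frac\eps2,
\end{equation}
whereas $\E[S]=x(L)\le1-\eps$. By Chebyshev's inequality, the claim follows if $\operatorname{Var}(S)=O(1/n)$.

Let $e,f\in L$, with $e$ visited before~$f$. Apart from $L$, there are three lines through $e$ and three through $f$, and these six lines are distinct. A square visited before $e$ lies on at most one line of each triple, and at most nine such squares lie on one of each. By ($*$), the product of the six multipliers on reaching $e$ has expectation $1+O(1/n)$. At that moment $Z_{e,L}$ is determined and, again by ($*$), the conditional expectation of $Z_{f,L}$ is the current product of the multipliers of the second triple. Hence $\E[Z_{e,L}Z_{f,L}]=1+O(1/n)$, and
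\[
\operatorname{Var}(S)\le (2K)^6\sum_{e\in L}x_e^2+O(1/n)\sum_{\substack{e,f\in L\\ e\ne f}}x_ex_f=O(1/n).
\]
This proves the claim.

Finally, $p_e=x_eZ_e$ unless one of the four lines through $e$ becomes frozen, and always $Z_e\le(2K)^4$. Therefore $\E[p_e]\ge x_e(1-O(1/n))$. As $|x|\le n$, the expected number of queens is at least $|x|-O(1)$, and some outcome achieves this.
\end{proof}

\section{Upper bound}\label{sec:upper}

Following~\cite{GMS}, we fill a central square of the board, and consider the longer diagonal of each queen outside it. In place of their line weighting we use a sum of squares, a device familiar from P\'olya's work on the toroidal problem~\cite{Polya}. It applies to an arbitrary configuration in the central square. Recall that the squared deviations of $s$ numbers $a+1,\dots,a+s$ from their mean add up to $(s^3-s)/12$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
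Let $m\le n/4$ be the largest integer with the same parity as $n$, and let $t=(n-m)/2=3n/8+O(1)$. Place any $m$-queens configuration in the central $m\times m$ square; one exists by the lower bound. Suppose that $2t$ further queens complete it.

Use coordinates $(a,b)$ with the origin at the centre of the board. The diagonals are then $a+b=d$ and $a-b=d$ with $d\in\mathbb Z$, and we call $|d|$ their \emph{offset}. The two diagonals through $(a,b)$ have offsets $|a|+|b|$ and $\bigl||a|-|b|\bigr|$. Mark both diagonals of each central queen, and the diagonal of smaller offset of each further queen. This marks $2m+2t=5n/4+O(1)$ distinct diagonals. Let $\Sigma$ be the sum of the squares of their offsets.

For each $d\ge0$, at most $4d+2$ diagonals have offset at most~$d$. So the $\ell$th smallest offset of a marked diagonal is at least $(\ell-2)/4$, and
\[
\Sigma\ge\frac{(2m+2t)^3}{48}-O(n^2)=\frac{125}{3072}\,n^3-O(n^2).
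\]
On the other hand, the central queens occupy each central row and column once, so they contribute
\[
\sum\bigl((a+b)^2+(a-b)^2\bigr)=2\sum a^2+2\sum b^2\le\frac{m^3}{3}.
\]
The further queens occupy the remaining rows and columns. Over these queens, both $|a|$ and $|b|$ take each of the $t$ values $(m+1)/2,\dots,(n-1)/2$ exactly twice. If $\mu$ is the mean of these values, then the further queens contribute
\[
\sum\bigl(|a|-|b|\bigr)^2\le2\sum\bigl(|a|-\mu\bigr)^2+2\sum\bigl(|b|-\mu\bigr)^2\le\frac{2t^3}{3}.
\]
Thus
\[
\Sigma\le\frac{m^3+2t^3}{3}=\frac{124}{3072}\,n^3+O(n^2),
\]
a contradiction for large~$n$. Hence $\qc(n)<m\le n/4$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have chosen the constants for ease of verification. In particular, Section~\ref{sec:upper} proves the bound $n/4$ stated in the theorem of~\cite{GMS}, but not the sharper values $0.241n$ and $0.216n$ obtained in~\cite{GMS,Nielsen} for a specific central configuration. The problem of finding the asymptotic value of $\qc(n)$ remains open.

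It is conjectured in~\cite{GMS} that $\qc(n)$ is asymptotically equal to the corresponding threshold for fractional completions. Lemma~\ref{lem:round} holds however many queens are given. To approach the conjecture by the present method, one would need fractional completions whose values are all small, and a supply of swaps that survives up to the fractional threshold.

\begin{thebibliography}{99}

\bibitem{BS} J.~Bell and B.~Stevens, \emph{A survey of known results and research areas for $n$-queens}, Discrete Math. \textbf{309} (2009), 1--31.

\bibitem{BSVW} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, \emph{Online edge coloring is (nearly) as easy as offline}, Proc. 56th ACM Symposium on Theory of Computing (2024); arXiv:2402.18339.

\bibitem{BK} C.~Bowtell and P.~Keevash, \emph{The $n$-queens problem}, arXiv:2109.08083 (2021).

\bibitem{Eitelmann} D.~Eitelmann, \emph{The $n$-queens completion problem}, Bachelor thesis, Universit\"at Heidelberg, 2023.

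\bibitem{GJN} I.~P.~Gent, C.~Jefferson and P.~Nightingale, \emph{Complexity of $n$-queens completion}, J. Artificial Intelligence Res. \textbf{59} (2017), 815--848.

\bibitem{GMS} S.~Glock, D.~Munh\'a Correia and B.~Sudakov, \emph{The $n$-queens completion problem}, Res. Math. Sci. \textbf{9} (2022); arXiv:2111.11402.

\bibitem{Kahn} J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{LS} Z.~Luria and M.~Simkin, \emph{A lower bound for the $n$-queens problem}, arXiv:2105.11431 (2021).

\bibitem{Nielsen} H.~M.~Nielsen, \emph{Improved asymptotic upper bound on the $n$-queens completion threshold}, arXiv:2606.24400 (2026).

\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser.~A \textbf{51} (1989), 24--42.

\bibitem{Polya} G.~P\'olya, \emph{\"Uber die ``doppelt-periodischen'' L\"osungen des $n$-Damen-Problems}, in: W.~Ahrens, Mathematische Unterhaltungen und Spiele, vol.~2, Teubner, 1918, 364--374.

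\bibitem{Simkin} M.~Simkin, \emph{The number of $n$-queens configurations}, Adv. Math. \textbf{427} (2023), 109127.

\end{thebibliography}

\end{document}
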